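\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}

\title{Erd\H os--Littlewood--Offord problem with bounded point probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singhal proved that a linear combination of independent $\Ber(p)$ variables with nonzero coefficients is most concentrated for some choice of coefficients $\pm1$. We extend this to arbitrary independent summands whose point probabilities are at most $\alpha$. For every $n$ and $\alpha$, the largest point probability of the sum is maximized by signed copies of one nearly uniform distribution on an interval. The proof is combinatorial. Ju\v skevi\v cius conjectured the same conclusion when each summand has its own bound $\alpha_i$. We also prove his conjecture when the $\alpha_i$ take two values, when $n\le4$, and, by Fourier analysis, whenever the extremal variance exceeds an absolute constant times $\max_i\alpha_i^{-2}$. All of these bounds are exact.
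\end{abstract}

\section{Introduction}

For a random variable $X$, let $Q(X)=\sup_x\Pr(X=x)$. The Erd\H os--Littlewood--Offord theorem \cite{elo} determines the largest value of $Q(a_1\xi_1+\dots+a_n\xi_n)$ for nonzero reals $a_i$ and independent $\xi_i\sim\Ber(1/2)$. Answering a question of Fox, Kwan, and Sauermann \cite{fks}, Singhal \cite{singhal} did the same for $\xi_i\sim\Ber(p)$. He showed that for all $n$ and $p$,
\begin{equation}\label{singhalbd}
Q(a_1\xi_1+\dots+a_n\xi_n)\le\max_{0\le\ell\le n}Q\big(\Bin(\ell,p)-\Bin(n-\ell,p)\big),
\end{equation}
where the two binomial variables are independent. For $p\le1/2$, each summand satisfies $Q(a_i\xi_i)=1-p$. We ask what happens when a bound of this kind is all that is known about the summands.

\begin{question}\label{ques}\normalfont
Let $\alpha_1,\dots,\alpha_n\in(0,1)$, and let $X=X_1+\dots+X_n$, where the $X_i$ are independent real random variables with $Q(X_i)\le\alpha_i$. How large can $Q(X)$ be?
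\end{question}

The natural candidate packs each summand as tightly as possible. Given $\alpha$, put $k=\lceil1/\alpha\rceil-1$, and let $\nu_\alpha$ be the distribution with mass $\alpha$ at each of $0,\dots,k-1$ and the remaining mass at $k$. Throughout, $Y_1,\dots,Y_n$ are independent with $Y_i\sim\nu_{\alpha_i}$. Our main result answers Question \ref{ques} for equal bounds.

\begin{thm}\label{mainthm}
Let $n$ be any positive integer and let $\alpha_1=\dots=\alpha_n=\alpha\in(0,1)$. If $X_1,\dots,X_n$ are independent real random variables with $Q(X_i)\le\alpha$, then
\[
Q(X_1+\dots+X_n)\le\max_{0\le\ell\le n}Q(Y_1+\dots+Y_\ell-Y_{\ell+1}-\dots-Y_n).
\]
\end{thm}

The bound is attained, since $Q(\pm Y_i)=\alpha$. For $\alpha=1-p\ge1/2$ we have $\nu_\alpha=\Ber(p)$, so Theorem \ref{mainthm} contains (\ref{singhalbd}). It is the case of equal bounds in a conjecture of Ju\v skevi\v cius (see \cite[Conjecture 1.3]{kur}), which states that in Question \ref{ques} one always has
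\begin{equation}\label{conj}
Q(X)\le\max_{\eps\in\{-1,1\}^n}Q(\eps_1Y_1+\dots+\eps_nY_n).
\end{equation}

To describe what was known, call $\alpha$ \textit{exceptional} if $\alpha<1/2$ and $1/\alpha$ is not an integer. When no $\alpha_i$ is exceptional, (\ref{conj}) follows from a theorem of Madiman, Wang, and Woo \cite{mww} on summands whose masses, read from left to right, form a log-concave sequence. Marsiglietti and Melbourne \cite{mm} used the same theorem to extend (\ref{singhalbd}) to log-concave $\xi_i$. Ju\v skevi\v cius and Kurauskas \cite{jk} proved Theorem \ref{mainthm} for even $n$ by pairing the summands. For general bounds, Kurauskas \cite{kur} recently proved (\ref{conj}) up to a factor $1+\delta$, provided that $\sum\Var Y_i$ is large in terms of $\delta$.

The new cases of Theorem \ref{mainthm} are thus those with $n$ odd and $\alpha$ exceptional. Here the summands cannot be paired, and log-concavity fails because the smallest atom of a summand can lie between larger ones. Following \cite{singhal}, we express the relevant weights as a convex combination of ``pure'' functions. Ours are supported on chains, and we combine them by the coupling behind the product theorem of Harper \cite{harper} and Hsieh and Kleitman \cite{hk}. The new ingredient is that the signs $\eps_i$ change as we move along a chain. The construction can be iterated as long as only one sign changes at a time, and an inequality for log-concave sequences lets us arrange this.

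We also obtain the exact answer for many unequal bounds.

\begin{thm}\label{unequal}
There is an absolute constant $C$ such that (\ref{conj}) holds in each of the following cases.
\begin{enumerate}
\item[(a)] The exceptional $\alpha_i$ take at most two distinct values.
\item[(b)] There are at most four indices $i$ for which $\alpha_i$ is exceptional.
\item[(c)] $\sum_i\Var Y_i\ge C\max_i\alpha_i^{-2}$.
\end{enumerate}
\end{thm}

Part (c) removes the factor $1+\delta$ from Kurauskas's theorem when each $1/\alpha_i$ is small compared with the standard deviation of $\sum Y_i$. His theorem does not need this restriction, and we do not prove (\ref{conj}) in full. We prove Theorem \ref{mainthm} in Section \ref{mainpf} and Theorem \ref{unequal} in Section \ref{uneq}.

\subsection*{Notation}
A \textit{sequence} is a nonnegative, finitely supported function on $\Z$. We write $f*g$ for convolution, $\delta_x$ for the unit mass at $x$, and $f^{[p]}(z)=f(z+p)$. A sequence is \textit{log-concave} if its support is an interval and $f(z)^2\ge f(z-1)f(z+1)$ for all $z$. We write $f\preceq g$ if $f(x)g(y)\ge f(y)g(x)$ whenever $x<y$. The function $u\otimes u'$ sends $(x,y)$ to $u(x)u'(y)$. The letter $c$ denotes positive absolute constants, which may differ between occurrences.

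\section{Proof of Theorem \ref{mainthm}}\label{mainpf}

We allow unequal $\alpha_i$ unless stated otherwise, since Section \ref{uneq} uses the same construction. Write $1/\alpha_i=k_i+b_i$, where $k_i\ge1$ is an integer and $0<b_i\le1$. After a translation, it suffices to bound
\begin{equation}\label{linear}
\Pr(X=0)=\sum_y\Pr(X_i=y)\,g_i(y),\qquad g_i(y)=\Pr(X-X_i=-y).
\end{equation}
The function $g_i$ is summable. So (\ref{linear}) does not decrease if we give $X_i$ mass $\alpha_i$ at $k_i$ points where $g_i$ is largest, and mass $b_i\alpha_i$ at a point where it is next largest. Call a distribution with these masses \textit{extreme}. Treating the variables in turn, we may assume that all are extreme. (This reduction is standard; compare \cite{jk}.)

Number the atoms of $X_i$ from $0$ to $k_i$ in increasing order, and let $\alpha_iw_i(z)$ be the mass of atom $z$. Then $w_i=1$ on $\{0,\dots,k_i\}$, except that $w_i(j_i)=b_i$ for one $j_i$. For $I\subseteq\{1,\dots,n\}$, give $\mathcal P_I=\prod_{i\in I}\{0,\dots,k_i\}$ the product order and the weight $w_I=\bigotimes_{i\in I}w_i$. We omit $I$ when it contains every index. The outcomes with $X=0$ form an antichain in $\mathcal P$.

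Let $A_i$ and $B_i$ be the indicators of $\{0,\dots,k_i-1\}$ and $\{0,\dots,k_i\}$. Let
\[R_i=(1,\dots,1,b_i),\qquad L_i=(b_i,1,\dots,1),\]
both supported on $\{0,\dots,k_i\}$. These are log-concave, and
\begin{equation}\label{RL}
R_i=(1-b_i)A_i+b_iB_i,\qquad L_i^{[1]}=(1-b_i)A_i+b_iB_i^{[1]},\qquad L_i^{[1]}\preceq A_i\preceq R_i.
\end{equation}
Call $i$ \textit{bad} if $w_i\notin\{R_i,L_i\}$. This can happen only if $\alpha_i$ is exceptional.

A \textit{label} for $I$ is a choice of $R_i$ or $L_i$ for each $i\in I$, where the choice is $w_i$ if $i$ is not bad. We use the same symbol for a label and for the convolution of the chosen sequences. A \textit{flip} changes the choice at one bad index from $R_i$ to $L_i$. Let $W_I$ be the largest value taken by any label for $I$. Since $\alpha_iR_i$ and $\alpha_iL_i$ are the distributions of $Y_i$ and $k_i-Y_i$, inequality (\ref{conj}) follows once we show that
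\begin{equation}\label{goal}
\text{every antichain in $\mathcal P$ has weight at most $W$.}
\end{equation}

We use two standard facts. They follow from the Cauchy--Binet formula, because the matrix $(D(x-y))_{x,y}$ has nonnegative $2\times2$ minors when $D$ is log-concave; see \cite{karlin}.

\begin{fact}\label{lc}
Let $D$ be log-concave.
\begin{enumerate}
\item We have $D^{[1]}\preceq D$, and $f*D$ is log-concave whenever $f$ is.
\item If $f\preceq g$, then $f*D\preceq g*D$.
\end{enumerate}
\end{fact}

Let $T=\sum_{i\in I}k_i$. A maximal chain $x_0<\dots<x_T$ in $\mathcal P_I$ and a list of labels $f_0,\dots,f_{T+1}$ determine a function on $\mathcal P_I$. It vanishes off the chain, and its value at $x_t$ is
\begin{equation}\label{udef}
u(t)=\sum_{z\le t}f_{t+1}(z)-\sum_{z<t}f_t(z).
\end{equation}
We call this function \textit{pure} if for each $t$, either the labels $f_t$ and $f_{t+1}$ are the same, or $0<t<T$ and $f_{t+1}$ is obtained from $f_t$ by a single flip. In the latter case we say that $u$ \textit{flips at $t$}. Each $w_i$ is pure: if $i$ is bad, take $f_t=R_i$ for $t\le j_i$ and $f_t=L_i$ for $t>j_i$, and otherwise take $f_t=w_i$ throughout.

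For a pure function, put $\phi_t=f_t^{[t]}$. If it flips at $t$, write $f_t=R_i*D$ and $f_{t+1}=L_i*D$ with $D$ log-concave, and set $\pi_t=(A_i*D)^{[t]}$ and $\kappa_t=1-b_i$. Otherwise set $\pi_t=\phi_t+\phi_{t+1}$ and $\kappa_t=0$. In both cases, (\ref{RL}) and Fact \ref{lc} give a sequence $s_t$ with
\begin{equation}\label{pivot}
\phi_t=\kappa_t\pi_t+s_t,\qquad\phi_{t+1}=\kappa_t\pi_t+s_t^{[1]},\qquad\phi_{t+1}\preceq\pi_t\preceq\phi_t.
\end{equation}
By (\ref{udef}), $u(t)=s_t(0)\le f_t(t)\le W_I$. An antichain meets a chain at most once, so (\ref{goal}) for equal bounds is a consequence of the following lemma.

\begin{lem}\label{convex}
If all bad indices $i\in I$ have the same $\alpha_i$, then $w_I$ is a convex combination of pure functions.
\end{lem}

We prove the lemma by merging pure functions. Let $u,u'$ be pure functions for disjoint nonempty sets $I,I'$, and mark all objects belonging to $u'$ with primes. Identify the product of their chains with the grid $\{0,\dots,T\}\times\{0,\dots,T'\}$. For sequences $\phi,\phi'$, define
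\[
Z(\phi,\phi')=\sum_z\phi(z)\phi'(-1-z),\qquad Z^-(\phi,\phi')=\sum_{z<0}\phi(z)\phi'(-1-z),\qquad H=Z^-/Z.
\]
We evaluate $H$ on one entry of the list $\phi_0,\pi_0,\phi_1,\dots,\pi_T,\phi_{T+1}$ and one entry of the primed list. Every entry other than the two ends is positive at both $-1$ and $0$. Hence $H$ is defined on all pairs except $(\phi_0,\phi'_0)$ and $(\phi_{T+1},\phi'_{T'+1})$, which we never use. It equals $0$ if one argument is $\phi_0$ or $\phi'_{T'+1}$, and $1$ if one argument is $\phi_{T+1}$ or $\phi'_0$. By (\ref{pivot}) and cross-multiplication, $H$ is nondecreasing along the first list and nonincreasing along the second.

Let $U$ be uniform on $(0,1)$. Remove the ends of both lists, and shuffle the lists together by placing $e$ before $e'$ exactly when $U>H(e,e')$. By monotonicity, this is consistent with the order of each list. Now read the shuffled list, starting with a token at $(0,0)$ that carries the label $f_0*f_0'$. Reading $\phi_p$ moves the first coordinate of the token from $p-1$ to $p$. Reading $\pi_p$ replaces $f_p$ by $f_{p+1}$ in its label. Primed entries act in the same way on the second coordinate and the second factor.

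The token traces a maximal chain. Its labels on arrival at the points of this chain, followed by its final label, define a random function $v$ through (\ref{udef}). This function need not be pure, because two flips may occur at one point.

\begin{claim}\label{merge}
We always have $v\le W_{I\cup I'}$, and $\E v=u\otimes u'$.
\end{claim}
\begin{proof}
Fix a grid point $(p,q)$. For $x,y\in\{-,0,+\}$, let $H_{xy}$ be the value of $H$ whose first argument is $\phi_p$, $\pi_p$ or $\phi_{p+1}$ according as $x$ is $-$, $0$ or $+$, and whose second argument is $\phi'_q$, $\pi'_q$ or $\phi'_{q+1}$ according to $y$. Then
\begin{equation}\label{events}
\begin{aligned}
\text{the token visits $(p,q)$}&\iff H_{-+}<U\le H_{+-},\\
\text{$\pi_p$ is read at $(p,q)$}&\iff H_{0+}<U\le H_{0-},\\
\text{$\pi'_q$ is read at $(p,q)$}&\iff H_{-0}<U\le H_{+0}.
\end{aligned}
\end{equation}
Suppose that $H_{00}<U\le H_{+-}$, so that $\pi_p$ precedes $\pi'_q$. The token arrives with label $f_p*f'_q$ if $\pi_p$ is read at $(p,q)$, and with $f_{p+1}*f'_q$ otherwise. It leaves with $f_{p+1}*f'_{q+1}$ if $\pi'_q$ is read there, and with $f_{p+1}*f'_q$ otherwise. By (\ref{pivot}), any sequence $g$ satisfies
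\[\sum_{z\le m}\big((f_p-f_{p+1})*g\big)(z)=\kappa_p(\pi_p*g)(m-p),\]
and likewise for the primed labels. Therefore
\begin{equation}\label{vupper}
v(p,q)=Z(\phi_{p+1},\phi'_q)-\kappa_pZ(\pi_p,\phi'_q)\one_{U\le H_{0-}}-\kappa'_qZ(\phi_{p+1},\pi'_q)\one_{U\le H_{+0}}.
\end{equation}
This is at most $Z(\phi_{p+1},\phi'_q)=(f_{p+1}*f'_q)(p+q)\le W_{I\cup I'}$.

The bilinear form $M=Z^--H_{00}Z$ vanishes at $(\pi_p,\pi'_q)$. So by (\ref{pivot}), the integral of (\ref{vupper}) over $H_{00}<U\le H_{+-}$ is
\[M(\phi_{p+1},\phi'_q)-\kappa_pM(\pi_p,\phi'_q)-\kappa'_qM(\phi_{p+1},\pi'_q)=M(s_p^{[1]},s'_q).\]
For $H_{-+}<U\le H_{00}$, the same reasoning gives
\[v(p,q)=Z(\phi_p,\phi'_{q+1})-\kappa_pZ(\pi_p,\phi'_{q+1})\one_{U>H_{0+}}-\kappa'_qZ(\phi_p,\pi'_q)\one_{U>H_{-0}}\le W_{I\cup I'},\]
with integral $-M(s_p,(s'_q)^{[1]})$. When we add the two integrals, the terms involving $H_{00}$ cancel, and we obtain
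\[\E v(p,q)=\sum_{z\le0}s_p(z)s'_q(-z)-\sum_{z<0}s_p(z)s'_q(-z)=u(p)u'(q).\qedhere\]
\end{proof}

Next we remove the double flips.

\begin{claim}\label{rematch}
Suppose that whenever $u$ flips at $p$ and $u'$ flips at $q$, we have
\begin{equation}\label{cross}
(H_{0-}-H_{0+})+(H_{+0}-H_{-0})\le H_{+-}-H_{-+}.
\end{equation}
Then $u\otimes u'$ is a convex combination of pure functions.
\end{claim}
\begin{proof}
A \textit{state} is a step in the grid together with the label carried during that step. We include formal steps into $(0,0)$ and out of $(T,T')$. By (\ref{udef}), $\E v$ depends only on the probabilities of the individual states. Conditional on visiting a given point, the arrival and departure states have some joint distribution. We may replace each of these joint distributions by another with the same marginals, and run the Markov chain with the resulting transitions. By induction on the number of steps, every state keeps its probability.

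A double flip can occur only at a point $(p,q)$ where $u$ flips at $p$ and $u'$ flips at $q$. By (\ref{events}), inequality (\ref{cross}) says that visits there with no flip are at least as likely as visits with two. A visit with two flips arrives with $f_p*f'_q$ and leaves with $f_{p+1}*f'_{q+1}$. A visit with no flip carries $f_{p+1}*f'_q$ or $f_p*f'_{q+1}$ throughout. Match the visits of the first kind with an equal mass of visits of the second kind, and exchange their departure states. This preserves the marginals, and each modified visit has exactly one flip.

No flip occurs at $(0,0)$ or $(T,T')$. So after making this change at every such point, the random function is always pure, and its mean is still $u\otimes u'$.
\end{proof}

The following claim is the only place where we use equality of the bounds.

\begin{claim}\label{key}
Suppose that $u'=w_{i'}$ for a bad index $i'$, and that the flip of $u$ at $p$ changes an index $i$ with $\alpha_i=\alpha_{i'}$. Then (\ref{cross}) holds at $(p,j_{i'})$.
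\end{claim}
\begin{proof}
Write $k,b,A$ for the common values of $k_i,b_i,A_i$, and put $j=j_{i'}$. Let $f_p=R_i*D$, and define the log-concave sequence $E_z=D(p+j-k-z)$. Associate with the symbols $-,0,+$ the sequences
\[A+b\delta_k,\qquad A,\qquad A+b\delta_{-1}.\]
If $\mu,\mu'$ are associated with the two subscripts of $H$, then $H$ is the proportion of the sum $\sum_{x,y}\mu(x)\mu'(y)E_{x+y-k+1}$ that comes from $y\ge j$. Let $S$ be this sum for $\mu=\mu'=A$, and let $S'$ be its part with $y\ge j$. Put
\[l=\sum_{m=1}^kE_{-m},\qquad r=\sum_{m=1}^kE_m,\qquad l'=\sum_{m=1}^{k-j}E_{-m},\qquad r'=\sum_{m=1}^jE_m,\]
and $S^*=S+bl+br+b^2E_0$. Then
\begin{align*}
H_{0-}&=\frac{S'+br}{S+br},&H_{+0}&=\frac{S'+bl'}{S+bl},&H_{+-}&=\frac{S'+bl'+br+b^2E_0}{S^*},\\
H_{-0}&=\frac{S'+b(r-r')}{S+br},&H_{0+}&=\frac{S'}{S+bl},&H_{-+}&=\frac{S'+b(r-r')}{S^*}.
\end{align*}
Thus (\ref{cross}) reads $\frac{r'}{S+br}+\frac{l'}{S+bl}\le\frac{l'+r'+bE_0}{S^*}$. Multiplying by $S^*$ and simplifying, we must show that
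\begin{equation}\label{keyineq}
r'\,\frac{l+bE_0}{S+br}+l'\,\frac{r+bE_0}{S+bl}\le E_0.
\end{equation}

Log-concavity gives $E_xE_y\le E_zE_{x+y-z}$ whenever $x\le z\le y$. In particular, $lr\le E_0\sum_{m,a=1}^kE_{m-a}=E_0S$. Both fractions in (\ref{keyineq}) are therefore nondecreasing in $b$, and we may take $b=1$.

Let $V_m=\sum_{a=0}^kE_{m-a}$, so that $V_0=l+E_0$ and $V_k=r+E_0$. Set
\[P=V_1+\dots+V_k=S+r,\qquad\bar P=V_0+\dots+V_{k-1}=S+l,\]
and let $P_j,\bar P_j$ be the sums of the first $j$ terms of $P,\bar P$. The left side of (\ref{keyineq}) is now $r'V_0/P+l'V_k/\bar P$. For $m\ge1$, applying log-concavity term by term gives
\[E_mV_0\le\min(E_0V_m,\ E_1V_{m-1}),\qquad E_{-m}V_k\le\min(E_0V_{k-m},\ E_{-1}V_{k-m+1}).\]
Summing over $m$, we get
\[r'V_0\le\min(E_0P_j,\ E_1\bar P_j),\qquad l'V_k\le\min\big(E_0(\bar P-\bar P_j),\ E_{-1}(P-P_j)\big).\]
Since $E_{-1}E_1\le E_0^2$, either $E_1/P\le E_0/\bar P$ or $E_{-1}/\bar P\le E_0/P$. In these two cases, respectively,
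\[\frac{r'V_0}P+\frac{l'V_k}{\bar P}\le\frac{E_1\bar P_j}{P}+\frac{E_0(\bar P-\bar P_j)}{\bar P}\le E_0,\qquad
\frac{r'V_0}P+\frac{l'V_k}{\bar P}\le\frac{E_0P_j}{P}+\frac{E_{-1}(P-P_j)}{\bar P}\le E_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
We induct on $|I|$. The case $|I|=1$ holds because each $w_i$ is pure. For larger $I$, choose $i'\in I$ and write $w_{I\setminus\{i'\}}$ as a convex combination of pure functions $u$. Each pair $u,w_{i'}$ satisfies the hypothesis of Claim \ref{rematch}, by Claim \ref{key} if $i'$ is bad and vacuously otherwise. So each $u\otimes w_{i'}$ is a convex combination of pure functions, and hence so is $w_I$.
\end{proof}

This proves (\ref{goal}) for equal bounds, and with it Theorem \ref{mainthm}.

\section{Unequal bounds}\label{uneq}

\subsection{Few exceptional bounds}

Claim \ref{merge} does not require (\ref{cross}), so the last merge may involve any two pure functions.

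\begin{proof}[Proof of Theorem \ref{unequal}(a) and (b)]
We first show that the conclusion of Lemma \ref{convex} also holds when $I$ has exactly two bad indices $i,i'$, with arbitrary bounds. The other indices can be added afterwards by Claim \ref{rematch}, so it suffices to check (\ref{cross}) for $u=w_i$ and $u'=w_{i'}$. It is the sum of the two inequalities
\[H_{0-}-H_{00}\le H_{+-}-H_{+0},\qquad H_{00}-H_{0+}\le H_{-0}-H_{-+},\]
whose right sides are nonnegative. Interpret $H$ as in the proof of Claim \ref{key}, with $x\in[-1,k_i]$ and $y\in[-1,k_{i'}]$. Now $D=\delta_0$, so only pairs with $x+y=m$ contribute, where $m=j_i+j_{i'}-1$.

If $m<k_{i'}$, no such pair has $x\ge0$ and $y=k_{i'}$, so the first left side is zero. If $m\ge k_{i'}$, no pair has $x=-1$, so the first inequality is an equality. Similarly, if $m\ge k_i-1$, no pair has $x<k_i$ and $y=-1$, so the second left side is zero. If $m<k_i-1$, no pair has $x=k_i$, so the second inequality is an equality.

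We may assume $n\ge2$. Under (a) or (b), we can split the indices into nonempty sets $I,I'$ so that in each set, the bad indices either share one bound or number at most two. Then $w=w_I\otimes w_{I'}$ is a convex combination of products $u\otimes u'$ of pure functions. By Claim \ref{merge}, it is an average of functions that are supported on a chain and bounded above by $W$. This gives (\ref{goal}).
\end{proof}

\subsection{Large variance}

Put $v_i=\Var Y_i$, $\sigma^2=\sum v_i$ and $K=\max_i1/\alpha_i$. Note that $v_i\le K^2$. We prove Theorem \ref{unequal}(c) in a stronger form, modulo a prime.

\begin{prop}\label{modN}
There is an absolute constant $C_0$ such that if $\sigma\ge C_0K$ and $N\ge C_0\sigma$ is prime, then (\ref{conj}) holds for independent $X_i$ with values in $\Z/N\Z$ and $Q(X_i)\le\alpha_i$, where both sums are taken modulo $N$.
\end{prop}

To deduce part (c), make the real variables $X_i$ extreme. Apply a $\mathbb Q$-linear map that sends their atoms injectively into $\Z$, and reduce modulo a sufficiently large prime. Neither step decreases $\Pr(X=0)$, and the right side of (\ref{conj}) is unchanged.

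We begin with two estimates, which are proved in Appendix \ref{app}. For a distribution $\mu$, let $\hat\mu(t)=\sum_x\mu(x)e^{\ii tx}$. Let $\avg{\cdot}$ denote the average over the frequencies $t=2\pi j/N$ with $|j|<N/2$, and abbreviate $\nu_i=\nu_{\alpha_i}$. An extreme distribution on $\Z$, with bound $\alpha$, smallest atom $x$ and largest atom $z$, has \textit{depth at most $d$} if every integer in $[x+d,z-d]$ has mass $\alpha$. Those of depth at most $1$ are exactly the translates of $\nu_\alpha$ and of its reflection.

\begin{lem}\label{compare}
Let $N>2K$ be prime, and let each $\mu_i$ be an extreme distribution on $\Z/N\Z$ with bound $\alpha_i$. For any indices $i_1,\dots,i_m$, not necessarily distinct, $\avg{\prod_a|\hat\mu_{i_a}|^2}\le\avg{\prod_a|\hat\nu_{i_a}|^2}$.
\end{lem}

\begin{lem}\label{decay}
Let $v$ be the variance of $\nu_\alpha$, and let $d$ be a positive integer. Let $\mu$ be an extreme distribution on $\Z$ with bound $\alpha$, variance at most $1.2v$ and depth at most $d$. For $|t|\le\pi$ and $\tau=\min(|t|,1/d)$, we have $|\hat\mu(t)|^2\le(1+cv\tau^2)^{-1}$.
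\end{lem}

We also need Freiman's theorem \cite{freiman}: if $N$ is prime and $S\subseteq\Z/N\Z$ satisfies $|S|<N/35$ and $|S+S|\le2.4|S|-3$, then $S$ lies in an arithmetic progression with at most $|S+S|-|S|+1$ terms.

Suppose that Proposition \ref{modN} fails. Then there is a sequence of counterexamples with $\sigma/K\to\infty$ and $N/\sigma\to\infty$. Asymptotic notation refers to this sequence and is uniform in $i$. In each counterexample, choose the distributions $\mu_i$ of the $X_i$ to be extreme and to maximize $\Pr(X=0)$. We will show that, after a dilation, they eventually all have depth at most $1$. This is a contradiction.

Since $v_i=o(\sigma^2)$, we can split the indices into groups of any prescribed total variances, up to $o(\sigma^2)$. Let $J$ be a set of indices with $v_J=\sum_{i\in J}v_i\ge\sigma^2/4$. If Lemma \ref{decay} applies with the same $d$ to distributions $\eta_i$ with bounds $\alpha_i$, for $i\in J$, then splitting $J$ into three groups of nearly equal variance gives
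\begin{equation}\label{cubic}
\prod_{i\in J}|\hat\eta_i(t)|=O\big((1+\sigma\tau)^{-3}\big).
\end{equation}
This holds for $\eta_i=\nu_i$ and $d=1$, where $\tau\ge|t|/\pi$. For bounded $x$, Taylor expansion gives
\[\prod_{i\in J}\hat\nu_i(x/\sigma)e^{-\ii x\E Y_i/\sigma}=e^{-x^2v_J/(2\sigma^2)}+o(1).\]
Using Fourier inversion, Riemann sums dominated by (\ref{cubic}), and Lemma \ref{compare}, we obtain
\begin{equation}\label{gauss}
Q\Big(\sum Y_i\Big)\ge\frac{1-o(1)}{\sqrt{2\pi}\,\sigma},\qquad\Big\langle\prod_{i\in J}|\hat\mu_i|^2\Big\rangle\le\frac{1+o(1)}{\sqrt{4\pi v_J}}.
\end{equation}

Let $G=\prod_i|\hat\mu_i|$ and $F_i=\prod_{a\ne i}\hat\mu_a$. Split the factors of $F_i$ into two groups of nearly equal variance. Maximality, (\ref{gauss}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{squeeze}
\frac{1-o(1)}{\sqrt{2\pi}\,\sigma}\le\Pr(X=0)\le\avg G\le\avg{|F_i|}\le\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}.
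\end{equation}

As in Hal\'asz's method \cite{halasz}, we study the level sets $S_r=\{t:\psi(t)\le r^2\}$ of
\[\psi(t)=\sum_i\big(1-|\hat\mu_i(t)|^2\big)=\frac12\sum_i\E\big|1-e^{\ii t(X_i-X_i')}\big|^2,\]
where $X_i'$ is an independent copy of $X_i$. We have $G\le e^{-\psi/2}$, and $S_r+S_{r'}\subseteq S_{r+r'}$ by Minkowski's inequality. Split the indices into three groups of nearly equal variance. At a frequency outside $S_r$, some group contributes more than $r^2/3$ to $\psi$. Bounding the other two groups by Cauchy--Schwarz and (\ref{gauss}), we get
\begin{equation}\label{tail}
\avg{G\one_{t\notin S_r}}=O(e^{-r^2/6}/\sigma).
\end{equation}

\begin{claim}\label{levels}
After passing to a subsequence, $m(r)=\pi\sigma|S_r|/N$ tends to $r$ for every $r>0$, and $\avg{(e^{-\psi/2}-G)\one_{S_1}}=o(1/\sigma)$.
\end{claim}
\begin{proof}
Let $\Omega=\sigma^{-2}\sum v_i|\hat\mu_i|^2$, and define $\Omega^*,\psi^*$ in the same way as $\Omega,\psi$ with $\nu_i$ in place of $\mu_i$. Fix $\lambda>0$. The function $\Omega e^{-\lambda\psi}$ is a power series in the $|\hat\mu_i|^2$ with nonnegative coefficients. So Lemma \ref{compare} gives $\avg{\Omega e^{-\lambda\psi}}\le\avg{\Omega^*e^{-\lambda\psi^*}}$.

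By Lemma \ref{decay}, $cv_it^2|\hat\nu_i|^2\le1-|\hat\nu_i|^2$, and hence $c\sigma^2t^2\Omega^*\le\psi^*$. At $t=x/\sigma$, the function $\Omega^*e^{-\lambda\psi^*}$ is therefore $O_\lambda(1/(1+x^2))$, and it tends to $e^{-\lambda x^2}$ locally uniformly. Also $\Omega\ge1-K^2\psi/\sigma^2$, which is $1-o(1)$ on $S_R$ for fixed $R$. It follows that
\begin{equation}\label{laplace}
e^{-\lambda R^2}m(R)+\int_0^R2\lambda re^{-\lambda r^2}m(r)\,dr=\pi\sigma\avg{e^{-\lambda\psi}\one_{S_R}}\le\frac12\sqrt{\frac\pi\lambda}+o(1).
\end{equation}
In particular, the monotone functions $m$ are bounded on compact sets. By Helly's selection theorem, we may assume that they converge pointwise to some $m_\infty$. By (\ref{laplace}),
\[\int_0^\infty(m_\infty(r)-r)\,re^{-\lambda r^2}\,dr\le0\qquad\text{for all }\lambda>0.\]
The Cauchy--Davenport inequality gives $m_\infty(jr)\ge jm_\infty(r)$ for positive integers $j$. If $m_\infty(r_0)=\gamma r_0$ with $r_0>0$ and $\gamma>1$, then $m_\infty(r)\ge\gamma(r-r_0)$ for all $r$, which contradicts the last display for small $\lambda$. Hence $m_\infty(r)\le r$.

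On the other hand, (\ref{squeeze}) and (\ref{tail}) give
\[\pi\sigma\avg{e^{-\psi/2}\one_{S_R}}\ge\pi\sigma\avg{G\one_{S_R}}\ge\sqrt{\pi/2}-O(e^{-R^2/6})-o(1).\]
Compare this with (\ref{laplace}) for $\lambda=1/2$, and let $R\to\infty$. We obtain the second assertion, and also $\int_0^\infty(m_\infty(r)-r)re^{-r^2/2}\,dr\ge0$. So $m_\infty(r)=r$ almost everywhere, and then for all $r>0$ by monotonicity.
\end{proof}

Choose integers $\rho\to\infty$ so slowly that $\rho K=o(\sigma)$, $m(\rho)=\rho+o(1)$ and $m(2\rho)=2\rho+o(1)$. By Freiman's theorem, $S_\rho$ lies in a progression with $(1+o(1))|S_\rho|$ terms. After multiplying all the $X_i$ by a suitable nonzero residue, we may assume that its difference is $2\pi/N$. Since $S_\rho$ is symmetric and contains $0$, every $t\in S_\rho$ then satisfies $|t|\le(1+o(1))\rho/\sigma=o(1)$.

If $t\in S_1$, then $t,2t,\dots,\rho t$ all lie in this short arc, so $|t|\le(1+o(1))/\sigma$. As $m(1)\to1$, the set $S_1$ differs from $\{|t|\le1/\sigma\}$ in $o(N/\sigma)$ frequencies. Claim \ref{levels} now shows that, uniformly over functions $\chi$ with $0\le\chi\le2$,
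\begin{equation}\label{lower}
\avg{G\chi}\ge e^{-1/2}\avg{\chi\one_{|t|\le1/\sigma}}-o(1/\sigma).
\end{equation}

Next we use exact maximality. The function $g_i$ from (\ref{linear}) satisfies $g_i(x)=\avg{F_ie^{\ii tx}}$. Moving mass from $x$ to $y$ cannot increase $\Pr(X=0)$, so
\begin{equation}\label{opt}
g_i(x)\ge g_i(y)\qquad\text{whenever }\mu_i(x)>0\text{ and }\mu_i(y)<\alpha_i.
\end{equation}

\begin{claim}\label{phase}
Every atom $x$ of $\mu_i$ satisfies $\avg{\big|F_ie^{\ii tx}-|F_i|\big|}=o(1/\sigma)$. Each $X_i$ can be lifted to an integer random variable whose support has diameter $o(\sigma)$. For these lifts, the indices with $\Var X_i>1.2v_i$ contribute $o(\sigma^2)$ to $\sum v_i$.
\end{claim}
\begin{proof}
Choose $x_0$ with $g_i(x_0)\ge\Pr(X=0)$. For integers $|h|\le K$, (\ref{squeeze}) and (\ref{tail}) give
\[|g_i(x_0+h)-g_i(x_0)|\le2\avg{|F_i|-G}+2\avg{G\one_{t\notin S_\rho}}+O(\rho K/\sigma)\avg G=o(1/\sigma).\]
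Some such $x_0+h$ is not an atom of $\mu_i$. By (\ref{opt}) and (\ref{squeeze}), every atom $x$ therefore has $g_i(x)\ge\avg{|F_i|}-o(1/\sigma)$. The first assertion follows, because Cauchy--Schwarz gives
\[\avg{\big|F_ie^{\ii tx}-|F_i|\big|}^2\le2\avg{|F_i|}\big(\avg{|F_i|}-g_i(x)\big).\]

Let $h$ represent the difference of two atoms of $\mu_i$, with $0<|h|<N/2$. The first assertion gives $\avg{G(1-\cos th)}=o(1/\sigma)$. By (\ref{lower}), the mean of $\cos th$ over the $M=(1+o(1))N/(\pi\sigma)$ frequencies with $|t|\le1/\sigma$ tends to $1$. This mean is $\sin(\pi Mh/N)/(M\sin(\pi h/N))$, so $Mh/N\to0$. Thus $h=o(\sigma)$, and the lifts exist.

For $|t|\le2/\sigma$ we now have $\psi(t)=(1+o(1))t^2\sum\Var X_i$. Since $S_1$ contains a frequency with $|t|=(1+o(1))/\sigma$, we get $\sum\Var X_i\le(1+o(1))\sigma^2$. Also $\Var X_i\ge v_i$ for every $i$. Indeed, subject to the bound $\alpha_i$, the second moment about a given point is minimized by filling the nearest integers first, which produces a translate of $\pm Y_i$. The last assertion follows.
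\end{proof}

\begin{proof}[Proof of Proposition \ref{modN}]
Let $d$ be the least positive integer such that all the lifts have depth at most $d$. Then $d=o(\sigma)$. Since we have a counterexample, $d\ge2$. So for some $i$ there are integers $x<y<z$ such that $x,z$ are atoms of $\mu_i$, $\mu_i(y)<\alpha_i$, and both $p=y-x$ and $q=z-y$ are at least $d-1\ge d/2$. Define
\[\theta(t)=\frac{2\,(p+q-qe^{-\ii tp}-pe^{\ii tq})}{pq(p+q)}.\]
By (\ref{opt}),
\begin{equation}\label{concave}
\avg{F_ie^{\ii ty}\theta}=\frac{2\big((p+q)g_i(y)-qg_i(x)-pg_i(z)\big)}{pq(p+q)}\le0.
\end{equation}
Taylor's theorem gives $\theta(t)=t^2\big(1+O(|t|(p+q))\big)$ and $|\theta(t)|\le t^2$. Also $|\theta|\le4/(pq)$, so $|\theta|\le16\tau^2$, where $\tau=\min(|t|,1/d)$.

Fix $R\ge1$. For $|t|\le R/\sigma$ we have $e^{\ii ty}\theta(t)=e^{\ii tx}t^2+o(\sigma^{-2})$. By Claim \ref{phase} and (\ref{lower}), these frequencies contribute
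\[\avg{|F_i|\,t^2\one_{|t|\le R/\sigma}}+o(\sigma^{-3})\ge(c-o(1))\sigma^{-3}\]
to (\ref{concave}), where $c$ does not depend on $R$.

For $|t|>R/\sigma$ we eventually have $\tau\ge R/\sigma$. Split the indices other than $i$ into three groups of nearly equal variance. By Claim \ref{phase}, we can arrange that Lemma \ref{decay} applies to every member of the first group. By (\ref{cubic}), the product over this group times $|\theta|$ is $O(\tau^2(\sigma\tau)^{-3})=O(R^{-1}\sigma^{-2})$. The modulus of the product over the other two groups has average $O(1/\sigma)$, by Cauchy--Schwarz and (\ref{gauss}). So these frequencies contribute $O(R^{-1}\sigma^{-3})$.

For a large enough constant $R$, the left side of (\ref{concave}) is therefore eventually positive. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

Figure \ref{fig:results} compares the cases of (\ref{conj}) proved here with the earlier results.

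\begin{figure}[h]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|l|c|c|}
\hline
Hypothesis & Form of (\ref{conj}) & Source\\
\hline\hline
no exceptional $\alpha_i$ & exact & \cite{mww}\\
\hline
equal $\alpha_i$, $n$ even & exact & \cite{jk}\\
\hline
$\sum\Var Y_i\to\infty$ & up to $1+o(1)$ & \cite{kur}\\
\hline\hline
equal $\alpha_i$, any $n$ & exact & Theorem \ref{mainthm}\\
\hline
at most two exceptional values or four exceptional indices & exact & Theorem \ref{unequal}(a), (b)\\
\hline
$\sum\Var Y_i\ge C\max\alpha_i^{-2}$ & exact & Theorem \ref{unequal}(c)\\
\hline
\end{tabular}
\caption{Progress on Question \ref{ques}}
\label{fig:results}
\end{figure}

Both theorems hold for random vectors in $\R^d$, since extreme distributions can be projected to a line without identifying atoms. In cases (a) and (b), they also bound the probability of any finite set $S$:
\[\Pr(X\in S)\le\max_{\eps\in\{-1,1\}^n}\max_{y\in\Z}\Pr\Big(y<\sum\eps_iY_i\le y+|S|\Big).\]
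For $|S|\ge2$, this follows by adding a summand that is uniform on $-S$, whose bound $1/|S|$ is not exceptional.

We leave the general case of (\ref{conj}) open. The argument of Section \ref{mainpf} does not extend as it stands, because (\ref{cross}) can fail for unequal bounds. In the notation of Claim \ref{key}, take $\alpha_i=2/5$, $\alpha_{i'}=2/13$, $j_{i'}=2$, $p=10$ and $D=\one_{\{0,\dots,9\}}$. Then the left side of (\ref{cross}) exceeds the right by $\frac1{90}-\frac{10}{987}$. This rules out only one way of building the decomposition, and a positive answer to the following question would prove the full conjecture.

\begin{question}\normalfont
Is $w$ a convex combination of pure functions for all $\alpha_1,\dots,\alpha_n$ and $j_1,\dots,j_n$?
\end{question}

\begin{thebibliography}{99}
\bibitem{elo} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.
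\bibitem{fks} J. Fox, M. Kwan, and L. Sauermann, \emph{Combinatorial anti-concentration inequalities, with applications}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 227--248.
\bibitem{freiman} G. A. Freiman, \emph{Foundations of a structural theory of set addition}, American Mathematical Society, 1973.
\bibitem{halasz} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.
\bibitem{harper} L. H. Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A \textbf{17} (1974), 44--58.
\bibitem{hk} W. N. Hsieh and D. J. Kleitman, \emph{Normalized matching in direct products of partial orders}, Stud. Appl. Math. \textbf{52} (1973), 285--289.
\bibitem{jk} T. Ju\v skevi\v cius and V. Kurauskas, \emph{On Littlewood--Offord theory for arbitrary distributions}, arXiv:1912.08770.
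\bibitem{karlin} S. Karlin, \emph{Total positivity}, Vol. I, Stanford University Press, 1968.
\bibitem{kur} V. Kurauskas, \emph{An asymptotically optimal bound for the concentration function of a sum of independent integer random variables}, arXiv:2603.11043.
\bibitem{lev} V. F. Lev, \emph{Linear equations over $\mathbb F_p$ and moments of exponential sums}, Duke Math. J. \textbf{107} (2001), 239--263.
\bibitem{mww} M. Madiman, L. Wang, and J. O. Woo, \emph{Majorization and R\'enyi entropy inequalities via Sperner theory}, arXiv:1712.00913.
\bibitem{mm} A. Marsiglietti and J. Melbourne, \emph{A note on the Littlewood--Offord problem for discrete log-concave distributions}, arXiv:2510.25869.
\bibitem{singhal} M. Singhal, \emph{Erd\H os--Littlewood--Offord problem with arbitrary probabilities}, arXiv:1912.02886.
\end{thebibliography}

\begin{appendices}
\section{Estimating the Fourier transforms}\label{app}

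The proof of Lemma \ref{compare} adapts the rearrangement argument of \cite{jk} to $\Z/N\Z$. It uses the following theorem of Lev \cite{lev}. Let $N$ be prime, and consider the number of solutions of $x_1+\dots+x_m=0$ in which each $x_a$ ranges over a subset of $\Z/N\Z$ of prescribed size. This number is largest when the subsets are the images of integer intervals whose midpoints sum to $0$ or $\pm\frac12$.

\begin{proof}[Proof of Lemma \ref{compare}]
Let $\eta_i$ be the distribution of the difference of two independent samples from $\mu_i$, and define $\eta_i^*$ in the same way from $\nu_i$. The distribution $\mu_i$ is a nonnegative combination of the indicators of two sets, of sizes $k_i$ and $k_i+1$, and $\nu_i$ is the same combination of $A_i$ and $B_i$. Applying Lev's theorem to each of the four resulting terms, we find that $\eta_i(S)\le\eta_i^*([-s,s])$ whenever $|S|=2s+1$.

Both $\eta_i$ and $\eta_i^*$ are symmetric and largest at $0$, so their remaining values come in equal pairs. The inequalities for odd sizes therefore imply that $\eta_i$ is majorized by $\eta_i^*$. Equivalently, $\eta_i$ is a convex combination of permutations of $\eta_i^*$.

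The distribution $\eta_i^*$ is symmetric and unimodal, so it is a nonnegative combination of indicators of intervals $[-s,s]$. Any permutation of it is the same combination of indicators of sets of the same sizes. By multilinearity and Lev's theorem,
\[(\eta_{i_1}*\dots*\eta_{i_m})(0)\le(\eta^*_{i_1}*\dots*\eta^*_{i_m})(0).\]
The lemma follows by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
Put $\Lambda=1/\alpha$ and $k=\lceil\Lambda\rceil-1$. If $k=1$, the variance condition forces the two atoms to be adjacent. Then $1-|\hat\mu(t)|^2=2v(1-\cos t)\ge cvt^2$, which suffices. So assume $k\ge2$. Then $\Lambda>2$, and taking the second moment of $\nu_\alpha$ about $k/2$ gives $v\le k(k+2)/12\le\Lambda^2/6$.

We first show that $\mu$ overlaps its short translates. Let $1\le h\le\Lambda/2$ be an integer, and let $M\le2$ be the total mass of $x\mapsto\max(\mu(x),\mu(x+h))$. If $\bar x$ is the mean of $\mu$, then the second moment of this function about $\bar x-h/2$ is at most $2.4v+h^2/2$. Spreading each atom uniformly over a unit interval centered at it adds $M/12\le\Lambda^2/24$. The result is a density of mass $M$ bounded by $\alpha$, so its second moment is at least $M^3\Lambda^2/12$. Hence
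\[M^3\le4.8+1.5+0.5<1.9^3,\]
and $\sum_x\min(\mu(x),\mu(x+h))=2-M\ge0.1$. By Cauchy--Schwarz, $\sum_x\mu(x)\mu(x+h)\ge0.01/(k+1)\ge c\alpha$. It follows that
\[1-|\hat\mu(t)|^2\ge c\alpha\sum_{1\le h\le\Lambda/2}(1-\cos th)\ge c\min(1,\Lambda^2t^2).\]
This proves the lemma when $\Lambda\tau\le8$.

Finally, suppose that $\Lambda\tau>8$. Apart from at most $2d$ atoms, $\mu$ is $\alpha$ times the indicator of an interval, possibly empty. Summing a geometric series gives $|\hat\mu(t)|\le\alpha(\pi/|t|+2d)\le6/(\Lambda\tau)$. Thus $|\hat\mu(t)|^2\le36/(\Lambda\tau)^2\le(1+c\Lambda^2\tau^2)^{-1}$, as required.
\end{proof}
\end{appendices}

\end{document}
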